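\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}
\title[Puk\'anszky Invariants and Conjugacy of Masas]{Puk\'anszky Invariants and Conjugacy of Masas in the Free Group Factors}
\author{Claude}
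\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every masa in a free group factor has infinite multiplicity almost everywhere with respect to the product measure. Hence a subset of $\mathbb{N}\cup\{\infty\}$ is the \emph{Puk\'anszky invariant} of such a masa if and only if it contains $\infty$. Each of these sets is attained by mixing masas. We also show that, for every masa in a free group factor, the masas sharing its \emph{measure-multiplicity invariant} cannot be classified by countable structures, and that conjugacy among them is not Borel.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

All von Neumann algebras in this paper, apart from ultraproducts, have separable predual and come with a faithful normal tracial state $\tau$. Inclusions are unital and trace preserving. We write $\M$ for a $\rm{II}_1$ factor, $\R$ for the hyperfinite one, and $k$ for an element of $\{2,3,\dots,\infty\}$. A maximal abelian self-adjoint subalgebra (masa) $A\subset\M$ is \emph{singular} if it contains every unitary that normalizes it \cite{Dix}. Two masas are \emph{conjugate} if an automorphism of $\M$ carries one onto the other.

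The structure of $L^2(\M)$ as an $A,A$-bimodule is a conjugacy invariant, known as the \emph{measure-multiplicity invariant} \cite{NS,DSS,Muk1}. It consists of a measure class, the \emph{left-right-measure}, and a multiplicity function. The essential values of the latter off the diagonal form the \emph{Puk\'anszky invariant} $Puk(A)$ \cite{Puk}. We consider two questions about the free group factors: which values do these invariants take, and how many masas share a given value?

Voiculescu proved that the left-right-measure of a masa in a free group factor is never singular with respect to the product measure (Cor. 7.6 \cite{V96}), and Hayes extended this to factors of positive $1$-bounded entropy \cite{H18}. Dykema proved that the multiplicity function is unbounded \cite{D97} (see also \cite{GP,SS}), so $Puk(A)$ is not a finite set of integers. In the other direction, Dykema, Sinclair and Smith realized every set $S\cup\{\infty\}$ with $S\subseteq\mathbb{N}$ \cite{DSS}. This leaves the infinite subsets of $\mathbb{N}$. As far as we know, these have been neither realized nor excluded; unboundedness is still the restriction recorded in \cite{HJKE}.

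On the second question, Mukherjee showed that each set $S\cup\{\infty\}$ is attained by uncountably many pairwise non conjugate singular masas in $L(\F_k*\Gamma)$, for any countable group $\Gamma$ (Thm. 5.4 \cite{Muk2}). These masas are told apart by their left-right-measures. He also gave a pair of non conjugate singular masas in $L(\F_k)$ with the same measure-multiplicity invariant (Thm. 5.5 \cite{Muk2}). Cameron, Fang and Mukherjee later obtained uncountably many mixing masas for the value $\{1,\infty\}$ \cite{CFM}.

We prove that every masa in $L(\F_k)$ has infinite multiplicity almost everywhere with respect to the product measure (Thm. \ref{infinite}). So the sets $S\cup\{\infty\}$ are the only possible Puk\'anszky invariants. The same holds in every $\rm{II}_1$ factor of positive $1$-bounded entropy. Together with the coarseness theorem of \cite{HJKE}, this shows that the measure-multiplicity invariants occurring in $L(\F_k)$ are exactly those that occur in $\R$ and satisfy this one condition (Thm. \ref{range}).

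We then show that \emph{every} measure-multiplicity invariant occurring in $L(\F_k)$ is shared by an unclassifiable family of masas (Thm. \ref{fibre}, Cor. \ref{borel}). The isomorphism problems for countable graphs and for weakly mixing transformations (up to inversion) both reduce to conjugacy within the family. In particular, the masas in Mukherjee's theorem can be taken to be mixing, to have one and the same measure-multiplicity invariant, and to admit no classification by countable structures (Thm. \ref{final}). The recently announced isomorphism of the free group factors \cite{OA} is not used. What we leave open is stated in Rem. \ref{open}.

The rest of this section fixes notation and lists the results that we quote. The restriction on the multiplicity is proved in \S2, and \S3 describes the range of the invariants. In \S4 we construct inclusions of hyperfinite algebras that remember a group action, although their bimodules do not depend on it. In \S5 these are used to produce masas in the free group factors.

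Let $A,B$ be diffuse abelian algebras, each identified with $L^\infty([0,1),\lambda)$, where $\lambda$ is Lebesgue measure. A separable $A,B$-bimodule $\h$ is a direct integral over $[0,1)^2$. The Lebesgue decomposition of the underlying measure with respect to $\lambda\otimes\lambda$ gives a canonical splitting
\[
\h=\h_s\oplus\h_c,\qquad \h_c=\int^{\oplus}_{[0,1)^2}\mathcal{K}_{t,s}\,d(\lambda\otimes\lambda)(t,s),
\]
in which $\h_s$ is carried by a $\lambda\otimes\lambda$ null set.

\begin{defn}
We call $\h_s$ the \emph{singular part} of $\h$, and $m_c(t,s)=\dim\mathcal{K}_{t,s}\in\{0,1,\dots,\infty\}$ its \emph{coarse multiplicity}.
\end{defn}

For arbitrary $A,B$, let $\CC_{A,B}=(L^2(A)\otimes L^2(B))^{\oplus\infty}$ and $\CC_A=\CC_{A,A}$. In the diffuse abelian case,
\begin{equation}\label{absorb}
m_c=\infty\text{ a.e.}\iff \h\text{ contains }\CC_{A,B}\iff \h\cong\h_s\oplus\CC_{A,B}.
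\end{equation}
An $A,B$-bimodule is \emph{coarse} if it embeds in $\CC_{A,B}$. An inclusion $B\subset D$ is \emph{coarse} if the $B,B$-bimodule $L^2(D)\ominus L^2(B)$ is coarse \cite{P21}. A coarse bimodule stays coarse over subalgebras, so a composition of coarse inclusions is coarse.

A masa $A\subset\M$ is \emph{mixing} if $\norm{\E_A(xa_ny)}_2\to0$ whenever $\E_A(x)=\E_A(y)=0$ and $(a_n)$ is a bounded weakly null sequence in $A$ \cite{JS,CFM}. By duality and density, this is equivalent to
\begin{equation}\label{mixing}
\sup_{b\in A,\ \norm{b}\le1}\abs{\langle a_n\xi b,\xi'\rangle}\to0\quad\text{for all }\xi,\xi'\in L^2(\M)\ominus L^2(A).
\end{equation}
So mixing depends only on the bimodule. Mixing masas are singular.

Let $x=(x_1,\dots,x_n)$ and $y$ be finite tuples of self-adjoint contractions in $\M$. Let $\Omega_{\ell,N}(x:y)$ be the set of $n$-tuples $X$ of self-adjoint contractions in $M_N(\C)$ for which there is a tuple $Y$ of self-adjoint contractions such that the moments of $(X,Y)$ and $(x,y)$ of degree at most $\ell$ differ by less than $1/\ell$. Matrix algebras carry the normalized trace, and $\norm{X}_2^2=\sum_j\norm{X_j}_2^2$. For a set $\Omega$ of tuples, let $K_\epsilon(\Omega)$ be the least number of unitary conjugation orbits whose closed $\epsilon$-neighborhoods cover $\Omega$.

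\begin{defn}\cite{Ju,H18}
The \emph{$1$-bounded entropy} of $\M$ is $h(\M)=\sup_{x,\epsilon}h_\epsilon(x)$, where
\[
h_\epsilon(x)=\inf_{y,\ell}\ \limsup_{N\to\infty}\ N^{-2}\log K_\epsilon(\Omega_{\ell,N}(x:y)).
\]
\end{defn}

This is the orbital form of the definition (see the appendix of \cite{HJKE}), with all self-adjoint contractions taken as generators. We use Connes' theorem that amenable algebras are hyperfinite \cite{Co}, and the following results.

\smallskip
\noindent$1^\circ$. If $P$ is diffuse and amenable, then $P*L(\F_{k-1})\cong L(\F_k)$ \cite{D93}.

\noindent$2^\circ$. If $P$ is diffuse and $\N\ne\C$, then $L^2(P*\N)\cong L^2(P)\oplus\CC_P$ as $P,P$-bimodules (Lemma 3.1 \cite{DSS}).

\noindent$3^\circ$. An amenable subalgebra of $P*\N$ whose intersection with $P$ is diffuse is contained in $P$ \cite{BH}.

\noindent$4^\circ$. Every maximal amenable subalgebra of $L(\F_k)$ is coarse, and every non amenable subalgebra of $L(\F_k)$ has positive $1$-bounded entropy \cite{HJKE}. This rests on the solution of the Peterson--Thom conjecture \cite{H22,BC,BoC}.

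\section{The Coarse Part}

The main result of this section says that, in a factor of positive entropy, the coarse part of the standard bimodule does not depend on the masa. Its proof follows two lemmas.

\begin{thm}\label{infinite}
Let $h(\M)>0$, and let $A,B\subset\M$ be diffuse abelian subalgebras. Then the $A,B$-bimodule $L^2(\M)$ contains $\CC_{A,B}$. In particular, the left-right-measure of every masa $A\subset\M$ dominates $\lambda\otimes\lambda$, its multiplicity function is infinite $\lambda\otimes\lambda$ almost everywhere, and $\infty\in Puk(A)$.
\end{thm}

By $4^\circ$, the theorem applies to $L(\F_k)$ and to all its non amenable subfactors. It also applies to $L(\F_k)*\N$ whenever $\N$ is Connes embeddable, that is, embeds in an ultrapower of $\R$. We recall the standard reason \cite{V96,Ju}. Write this factor as $W^*(x_1,x_2)*\N_1$, where $\N_1$ is Connes embeddable and $x_1,x_2$ are free semicircular elements of norm $\frac12$. By asymptotic freeness \cite{V98}, for any $y,\ell$ a pair of independent, suitably scaled GUE matrices lies in $\Omega_{\ell,N}(x:y)$ with probability tending to $1$. A ball of radius $\epsilon$ has probability at most $(C\epsilon)^{2N^2}$, while the unitary group has an $\epsilon$-net in operator norm of size $(C/\epsilon)^{N^2}$. Hence $h_\epsilon(x)\ge\log(1/\epsilon)-C'$.

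The count of microstates below goes back to \cite{V96}, and small corners are used in the study of bounded multiplicity in \cite{D97,GP}. To deal with an unbounded multiplicity function, we cut down to a small rectangle at a point of density of one of its sublevel sets. The two sides of the rectangle are in general different projections, and a small exceptional set remains.

\begin{lem}\label{step}
Let $A,B$ be diffuse abelian subalgebras of a $\rm{II}_1$ factor $\M_0$. Suppose that the coarse multiplicity of the $A,B$-bimodule $L^2(\M_0)$ is at most $K$ outside a set of measure at most $\delta$. Let $\xi\in\C^L\otimes L^2(\M_0)$ and $\epsilon>0$. Then there are $\kappa\in\mathbb{N}$, partitions of unity $(p_i)_{i=1}^\kappa\subset A$ and $(q_j)_{j=1}^\kappa\subset B$ into projections of trace $1/\kappa$, and projections $\Pi_{ij}\in M_L(\C)$ such that
\begin{equation}\label{stepeq}
\frac1{\kappa^2}\sum_{i,j}\operatorname{rank}\Pi_{ij}\le K+\delta L+1,\qquad
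\sum_{i,j}\norm{(1-\Pi_{ij})\,p_i\xi q_j}_2^2<\epsilon^2 .
\end{equation}
\end{lem}

\begin{proof}
A bounded Borel function $F:[0,1)^2\to M_L(\C)$ acts fibrewise on $\C^L\otimes L^2(\M_0)$. We have $\norm{F\xi}_2^2\le\int\norm{F}^2d\eta_\xi$, where $\eta_\xi$ is the sum of the spectral measures of the $L$ coordinates of $\xi$.

Let $Z$ be a Borel null set carrying the singular part, and put $\Pi=1$ on $Z$. Off $Z$, let $\Pi(t,s)$ be the smallest projection in $M_L(\C)$ that fixes the vector $\xi(t,s)\in\C^L\otimes\mathcal{K}_{t,s}$. Then $\Pi$ can be taken Borel, $\Pi\xi=\xi$, and $\operatorname{rank}\Pi\le\min(L,m_c)$ almost everywhere. Therefore
\[
\int\operatorname{Tr}\Pi\,d(\lambda\otimes\lambda)\le K+\delta L .
\]
The dyadic squares generate the Borel sets. So $\Pi$ is a limit in $L^2(\lambda\otimes\lambda+\eta_\xi)$ of projection valued functions, each constant on the dyadic squares of some generation. Take a close enough approximation $\Pi'$. Let $p_i,q_j$ be the indicators of the dyadic intervals of its generation, and let $\Pi_{ij}$ be its values. The two sums in Eq. \eqref{stepeq} are $\int\operatorname{Tr}\Pi'\,d(\lambda\otimes\lambda)$ and $\norm{(\Pi-\Pi')\xi}_2^2$.
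\end{proof}

\begin{lem}\label{count}
Let $\M=M_r(\C)\otimes\M_0$, where $\M_0$ has subalgebras $A,B$ as in Lemma \ref{step}. Then for every $n$-tuple $x$ of self-adjoint contractions in $\M$ and $0<\epsilon<1$,
\[
h_{5\epsilon}(x)\le2\Bigl(\frac{K+2}{r^2}+\delta n\Bigr)\log\frac{3\sqrt n}{\epsilon}.
\]
\end{lem}

\begin{proof}
Let $L=nr^2$. Listing the matrix entries of a tuple and multiplying them by $r^{-1/2}$ identifies $L^2(\M)^n$ isometrically with $\C^L\otimes L^2(\M_0)$. Let $\xi$ correspond to $x$, and apply Lemma \ref{step} to it. Let $y$ consist of the real and imaginary parts of the matrix units of $M_r(\C)$, together with the projections $1\otimes p_i$ and $1\otimes q_j$.

Given $N$, put $N_0=\kappa\lfloor N/(r\kappa)\rfloor$. Fix diagonal projections $P_1,\dots,P_\kappa\in M_{N_0}(\C)$ of equal rank with sum $1$. We claim that the following holds for all large $\ell$ and $N$. Every $X\in\Omega_{\ell,N}(x:y)$ is within $\epsilon$ of a unitary conjugate of a tuple $X'\oplus0$, where $X'$ consists of contractions in $M_r(\C)\otimes M_{N_0}(\C)$, and the corresponding vector $\Xi\in\C^L\otimes M_{N_0}(\C)$ satisfies
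\begin{equation}\label{matrix}
\sum_{i,j}\norm{(1-\Pi_{ij})\,P_i\,\Xi\,UP_j}_2^2<4\epsilon^2
\end{equation}
for some unitary $U\in M_{N_0}(\C)$.

If not, a sequence of counterexamples with $\ell,N\to\infty$ gives an embedding of $W^*(x,y)$ in an ultraproduct of matrix algebras. Deleting fewer than $r\kappa$ rows and columns does not change this ultraproduct. The matrix units lift to exact matrix units. Each of the two partitions of unity lifts to partitions in $M_{N_0}(\C)$ into projections of equal rank. After a unitary conjugation, the matrix units are the standard ones, the first partition is $(P_i)$, and the second is $(UP_jU^*)$ for some $U$. Then Eq. \eqref{stepeq} gives Eq. \eqref{matrix} along the ultrafilter, a contradiction.

Eq. \eqref{matrix} says that $\Xi U$ is within $2\epsilon$ of the subspace
\[
\mathcal{V}=\bigoplus_{i,j}\Pi_{ij}\C^L\otimes P_iM_{N_0}(\C)P_j,\qquad \dim_\C\mathcal{V}\le(K+\delta L+1)N_0^2 .
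\]
Also $\norm{\Xi U}_2\le\sqrt n$. Choose an $\epsilon$-net in the ball of radius $\sqrt n$ of $\mathcal{V}$, and an $(\epsilon/\sqrt n)$-net in the unit ball of $M_{N_0}(\C)$ for the operator norm. By comparison of volumes, this can be done with at most $(3\sqrt n/\epsilon)^{2\dim_\C\mathcal{V}}$ and $(3\sqrt n/\epsilon)^{2N_0^2}$ points respectively. For suitable points $\Xi_0,U_0$ of the two nets,
\[
\norm{\Xi-\Xi_0U_0^*}_2\le\norm{\Xi U-\Xi_0}_2+\norm{\Xi_0}_2\norm{U-U_0}\le4\epsilon .
\]
Hence $\log K_{5\epsilon}(\Omega_{\ell,N}(x:y))\le2(K+2+\delta L)N_0^2\log(3\sqrt n/\epsilon)$. As $N_0\le N/r$ and $L=nr^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Thm. \ref{infinite}]
Suppose that the conclusion fails. By Eq. \eqref{absorb}, the set $E=\{m_c\le K\}$ has positive measure for some finite $K$. Fix $\delta>0$. By the Lebesgue density theorem, for every large power $r$ of $2$ there are dyadic intervals $I,J$ of length $1/r$ such that $E$ fills a proportion at least $1-\delta$ of $I\times J$.

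Let $p=\chi_I\in A$ and $q=\chi_J\in B$. Since $\M$ is a factor, there is $w\in\M$ with $ww^*=p$ and $w^*w=q$, and $\M\cong M_r(\C)\otimes p\M p$. The map $\zeta\mapsto\zeta w$ identifies the $Ap,wBw^*$-bimodule $L^2(p\M p)$ with the $Ap,Bq$-bimodule $pL^2(\M)q$. Its coarse multiplicity is therefore the restriction of $m_c$ to $I\times J$.

Thus Lemma \ref{count} applies with $\M_0=p\M p$. Here $K$ does not depend on $r$ or $\delta$. Letting $r\to\infty$ and then $\delta\to0$, we get $h_{5\epsilon}(x)\le0$ for all $x$ and $\epsilon$. This contradicts $h(\M)>0$.
\end{proof}

It was shown in \cite{HJKE} that the left-right-measure of a maximal amenable masa in $L(\F_k)$ is absolutely continuous. We can now identify the whole invariant.

\begin{cor}
If a masa $A\subset L(\F_k)$ is maximal amenable, then its left-right-measure is the class of $\lambda\otimes\lambda$ and $Puk(A)=\{\infty\}$.
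\end{cor}

\begin{proof}
By $4^\circ$, the singular part of $L^2(L(\F_k))$ is $L^2(A)$. Apply Thm. \ref{infinite} and Eq. \eqref{absorb}.
\end{proof}

\section{The Singular Part}

In this section we show that Thm. \ref{infinite} is the only restriction on masas in $L(\F_k)$ beyond those present in $\R$. We then give mixing examples.

\begin{thm}\label{range}
Let $A$ be diffuse and abelian, and let $\h$ be an $A,A$-bimodule. The following are equivalent.\\
$(i)$ $\h\cong L^2(L(\F_k))$ for some embedding of $A$ as a masa in $L(\F_k)$.\\
$(ii)$ $\h\cong L^2(P)\oplus\CC_A$ for some embedding of $A$ as a masa in an amenable algebra $P$.\\
$(iii)$ $\h$ contains $\CC_A$, and $\h\cong L^2(\R)$ for some embedding of $A$ as a masa in $\R$.
\end{thm}

The algebra in the next definition is the first term of the chain of algebras considered in \cite{H18}.

\begin{defn}
Let $A$ be a diffuse masa in a von Neumann algebra $B$. The \emph{singular hull} of $A$ in $B$ is the smallest von Neumann subalgebra $P\subset B$ such that $L^2(P)$ contains the singular part of the $A,A$-bimodule $L^2(B)$.
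\end{defn}

The hull exists because $L^2(\bigcap P_i)=\bigcap L^2(P_i)$. It contains $A$, since $L^2(A)$ is carried by the diagonal.

\begin{lem}\label{hull}
Let $P$ be the singular hull of a diffuse masa $A\subset B$.\\
$(i)$ The $A,A$-bimodules $L^2(B)$ and $L^2(P)$ have the same singular part.\\
$(ii)$ If $P\subset B_1$ is coarse, then $A$ is a masa in $B_1$, its singular hull there is $P$, and $L^2(B_1)$ has the same singular part as $L^2(P)$.\\
$(iii)$ If $B=L(\F_k)$, then $P$ is amenable.
\end{lem}

\begin{proof}
Statement $(i)$ is immediate from the definition. In $(ii)$, the bimodule $L^2(B_1)\ominus L^2(P)$ is coarse over $A$ and contributes nothing to the singular part. So the hull in $B_1$ is contained in $P$, and it equals $P$ by minimality. Vectors commuting with $A$ lie in the singular part, so $A'\cap B_1=A'\cap P=A$. For $(iii)$, take a maximal amenable subalgebra containing $A$. It is coarse by $4^\circ$, hence it contains $P$.
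\end{proof}

Consider the torsion free solvable groups
\[
G_1=\Z^{(\mathbb{N})},\qquad G_2=\Z^2\wr\Z,\qquad G_3=G_2\times\Z .
\]
Their von Neumann algebras are $L^\infty[0,1]$, $\R$ and $\R\,\overline\otimes\,L^\infty[0,1]$. By the type decomposition and \cite{Co}, every diffuse amenable algebra is a countable direct sum of algebras of the form
\begin{equation}\label{types}
M_d(\C)\otimes L(G),\qquad d\in\mathbb{N},\quad G\in\{G_1,G_2,G_3\},
\end{equation}
each carrying a multiple of its usual trace. Note that if $B\subset D$ is coarse, then so is $M_d(\C)\otimes B\subset M_d(\C)\otimes D$.

\begin{lem}\label{embed}
Every diffuse amenable algebra $P$ has a coarse embedding in $\R$ such that $L^2(\R)$ contains $\CC_P$.
\end{lem}

\begin{proof}
For $G$ as in Eq. \eqref{types}, we have $L(\Z\wr G)\cong\R$ and $L^2(L(\Z\wr G))\cong L^2(L(G))\oplus\CC_{L(G)}$. Applying this to each summand, we may assume that $P=\bigoplus_n\R$, with summands of trace $c_n$. It is then enough to find a coarse embedding of $P$ in $\R$, since a further extension $L(G_2)\subset L(\Z\wr G_2)$ supplies $\CC_P$.

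Let $S_\infty=\bigcup_jS_j$ be the group of finitary permutations, and put $f(g)=\min\{j:g\in S_j\}$. The function $f$ tends to infinity, and it differs from each of its left translates at finitely many points only. The group $W=\Z\wr S_\infty$ acts by affine maps on the set of all functions $S_\infty\to\Z$. The stabilizer $W_n$ of $nf$ is isomorphic to $S_\infty$.

For $w\in W$, the group $W_n\cap wW_jw^{-1}$ embeds in the group of translations that fix the function $nf-w\cdot(jf)$. If $n\ne j$, this function has finite level sets. If $n=j$ and $w\notin W_n$, it is nonzero and finitely supported. In both cases the group is finite. So the subfactors $L(W_n)\cong\R$ of $L(W)\cong\R$ are coarse, and $L^2(L(W))$ is a coarse $L(W_n),L(W_j)$-bimodule for $n\ne j$.

Choose projections $p_n\in L(W_n)$ of trace $c_n$, and unitaries $u_n\in L(W)$ such that the projections $u_np_nu_n^*$ are orthogonal. Then $\bigoplus_nu_np_nL(W_n)p_nu_n^*$ is a coarse copy of $P$.
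\end{proof}

\begin{proof}[Proof of Thm. \ref{range}]
For $(i)\Rightarrow(ii)$, let $P$ be the singular hull, and use Lemma \ref{hull}, Thm. \ref{infinite} and Eq. \eqref{absorb}. For $(ii)\Rightarrow(i)$, take $A\subset P*L(\F_{k-1})$ and use $1^\circ$ and $2^\circ$. For $(ii)\Rightarrow(iii)$, use the embedding of Lemma \ref{embed}. In these last two cases $A$ remains a masa, because the extension of $P$ is coarse. For $(iii)\Rightarrow(ii)$, take $P=\R$ and use Eq. \eqref{absorb}.
\end{proof}

The next examples rely on the relation between spectra of dynamical systems and masas found in \cite{NS}.

\begin{prop}\label{mix}
For every $S\subseteq\mathbb{N}$, there is a mixing masa $A\subset L(\F_k)$ with $Puk(A)=S\cup\{\infty\}$.
\end{prop}

\begin{proof}
If $S$ is empty, take a generator masa. Otherwise, take a singular probability measure $\nu$ on the circle $\mathbb{T}$ with $\widehat\nu\in\ell^4(\Z)$; such measures exist by \cite{Sa}. After symmetrizing, we may assume that $\nu$ is symmetric. The measure $\nu$ has no atoms, and $\nu*\nu$ is absolutely continuous. Partition $\mathbb{T}$ into symmetric Borel sets $E_n$, $n\in S$, of positive $\nu$-measure.

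Take an orthogonal operator whose complexification $U$ has spectral type $\nu$ and multiplicity $n$ on $E_n$. Let $T$ be the associated Gaussian automorphism of a probability space $Y$. Its Koopman operator $U_T$ on $L^2(Y)\ominus\C$ is the direct sum of the symmetric tensor powers of $U$. All of these except $U$ itself have absolutely continuous spectrum.

Let $P=L^\infty(Y)\rtimes_T\Z$ and $A=L(\Z)=L^\infty(\mathbb{T})$, with canonical generator $v$. On
\[
L^2(P)\ominus L^2(A)=(L^2(Y)\ominus\C)\otimes L^2(A),
\]
$v$ acts on the left as $U_T\otimes v$ and on the right as $1\otimes v$. So the singular part of this bimodule is carried by the image of $\nu\otimes\lambda$ under $(w,s)\mapsto(ws,s)$, where $\lambda$ is now Haar measure. Its multiplicity is $n$ where $w\in E_n$. This measure gives no mass to the diagonal, so $A$ is a masa in $P$. By $1^\circ$ and $2^\circ$, $A$ is a masa in $\M=P*L(\F_{k-1})\cong L(\F_k)$ with $Puk(A)=S\cup\{\infty\}$.

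The bimodule $L^2(\M)\ominus L^2(A)$ has the same form $\mathcal{K}\otimes L^2(A)$, with $U_T$ replaced by its direct sum $V$ with infinitely many bilateral shifts. Thus $V^n\to0$ weakly as $\abs{n}\to\infty$. For $\xi,\xi'\in\mathcal{K}$ and $a,b\in A$,
\[
\abs{\langle a(\xi\otimes v^i)b,\xi'\otimes v^j\rangle}\le\norm{b}_2\Bigl(\sum_n\abs{\widehat a(n)}^2\abs{\langle V^n\xi,\xi'\rangle}^2\Bigr)^{1/2}.
\]
The last sum tends to $0$ along bounded weakly null sequences of $a$. This gives Eq. \eqref{mixing}.
\end{proof}

\section{Coarse Inclusions in the Hyperfinite $\rm{II}_1$ Factor}

Throughout this section $G$ is one of the groups $G_1,G_2,G_3$.

\begin{defn}
An \emph{admissible action} is a measure preserving action $\alpha$ of a nonzero countable torsion free abelian group $\Sigma$ on a non atomic standard probability space $Y$, such that every nonzero element of $\Sigma$ is weakly mixing. Two admissible actions are \emph{isomorphic} if they are intertwined by an isomorphism of the groups together with an isomorphism of the spaces.
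\end{defn}

Bernoulli shifts of such groups are admissible, and so is every weakly mixing action of $\Z$.

\begin{thm}\label{remember}
To each admissible action $\alpha$ one can associate a hyperfinite $\rm{II}_1$ factor $D_\alpha\supset L(G)$ such that:\\
$(i)$ $L^2(D_\alpha)\cong L^2(L(G))\oplus\CC_{L(G)}$ as $L(G),L(G)$-bimodules;\\
$(ii)$ if $\alpha$ and $\beta$ are isomorphic, then there is an isomorphism $D_\alpha\to D_\beta$ which is the identity on $L(G)$;\\
$(iii)$ if there is an isomorphism $D_\alpha\to D_\beta$ carrying $L(G)$ onto $L(G)$, then $\alpha$ and $\beta$ are isomorphic.
\end{thm}

For $G=G_1$, these inclusions are masas in $\R$ of product class and infinite multiplicity. Neshveyev and St\o rmer conjectured that the masa $L(\Sigma)\subset L^\infty(Y)\rtimes\Sigma$ determines a weakly mixing action \cite{NS}. Positive results of this kind are due to Popa \cite{P06} and to Chifan and Das \cite{CD}. We do not address that conjecture. Instead we insert the action in a larger crossed product, and mark a subalgebra by a failure of threefold mixing, modelled on the example of Ledrappier \cite{Le}.

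\subsection{The Construction}

\

\smallskip
\noindent$1^\circ$ \textbf{Notation:} Let $\OO_0=\Z[t_i^{\pm1},(1-t_i)^{-1}:i\in\Z]$, with commuting indeterminates $t_i$. Let $\OO$ be the skew Laurent polynomial ring obtained by adjoining an invertible element $s$ with $st_is^{-1}=t_{i+1}$ and a central invertible indeterminate $s'$. Then $\OO$ has no zero divisors. Its additive group is free abelian, because $\Z[t^{\pm1},(1-t)^{-1}]$ has the basis formed by $t^n$, $n\in\Z$, and $(1-t)^{-n}$, $n\ge1$. We realize the three groups as groups of units of $\OO$:
\[
G_1=\langle t_i,\,1-t_i:i\in\Z\rangle,\qquad G_2=\langle G_1,s\rangle,\qquad G_3=\langle G_2,s'\rangle .
\]
Note that $G\cap\Z=\{1\}$.

\begin{lem}\label{rho}
There is an additive map $\rho:\OO\to\Z$ with $\rho(1)=1$ such that $\rho(g\ker\rho)\ne0$ for all $g\in G\setminus\{1\}$.
\end{lem}

\begin{proof}
A basis of $\OO$ identifies $\operatorname{Hom}(\OO,\Z)$ with the Polish space $\Z^{\mathbb{N}}$. For $0\ne a\in\OO$, the group $a\OO$ has infinite rank, so the set of $\rho$ with $\rho(a\OO)\ne0$ is open and dense. By Baire's theorem, some $\rho$ with $\rho(1)=1$ lies in all these sets. Suppose that $\rho(g\ker\rho)=0$. Then $\rho(g\,\cdot)=c\rho$ for some $c\in\Z$, that is, $\rho((g-c)\OO)=0$. Hence $g=c$, and so $g=1$.
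\end{proof}

\noindent$2^\circ$ \textbf{Notation:} Fix $\rho$. Given an admissible action $\alpha$ of $\Sigma$ on $Y$, let
\[
V=\OO\otimes_\Z\Sigma,\qquad \rho_\Sigma=\rho\otimes\mathrm{id}:V\to\Sigma,\qquad V_0=\ker\rho_\Sigma=(\ker\rho)\otimes\Sigma .
\]
Thus $V/V_0=\Sigma$, and Lemma \ref{rho} gives
\begin{equation}\label{distinct}
gV_0\subseteq g'V_0\ \Longrightarrow\ g=g'\qquad(g,g'\in G).
\end{equation}
The group $G$ acts on $\OO$ and on $V$ by left multiplication. If $G$ acts by automorphisms on groups $H_1$ and $H_2$, then it acts on $H_1\wr H_2=H_1^{(H_2)}\rtimes H_2$, the action on the base being $(g\cdot f)(v)=g\cdot f(g^{-1}v)$. Put
\[
H=\OO\wr\OO,\qquad \Gamma_0=H^{(V)},\qquad \Gamma_1=H\wr V,\qquad \Lambda=V\rtimes G,
\]
\[
\Gamma=\Gamma_1\rtimes G=\Gamma_0\rtimes\Lambda .
\]
The group $\Gamma$ is solvable and $\Lambda$ is torsion free.

\begin{lem}\label{groups}
$(i)$ $G$ acts freely on $\Gamma_1\setminus\{1\}$.\\
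$(ii)$ $\Gamma_1$ is generated by elements $h$ that satisfy $h=(t_i\cdot h)\,((1-t_i)\cdot h)$ for all $i$.\\
$(iii)$ Every element of $\Gamma\setminus\{1\}$ has infinitely many conjugates under $\Gamma_0$.
\end{lem}

\begin{proof}
$(i)$ The module $V$ embeds in a direct sum of copies of the ring $\OO\otimes\mathbb{Q}$, which has no zero divisors. So $G$ acts freely on the nonzero elements of $V$, and likewise on those of $\OO$. This property passes from $H_1,H_2$ to $H_1\wr H_2$. Indeed, if $g\ne1$ fixes $(f,v)$, then $v$ is trivial and the support of $f$ is a finite $g$-invariant set. As $g$ has infinite order, this support contains at most the identity. The value of $f$ there is fixed by $g$, hence trivial.

$(ii)$ The relation holds in every $\OO$-module. The group $\Gamma_1$ is generated by three $G$-invariant subgroups, each of which is an $\OO$-module. The first is $V$. The other two lie in the copy of $H$ at $0\in V$: they are its top group and its base copy of $\OO$ at $0$.

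$(iii)$ The wreath product $H$ is icc, hence so is $\Gamma_0$. Now let $\gamma=f\mu$ with $f\in\Gamma_0$ and $1\ne\mu\in\Lambda$. The affine map $\mu$ fixes at most one point of the infinite set $V$. Let $v$ be a point moved by $\mu$ and outside the support of $f$. Conjugating $\gamma$ by a nontrivial element of the copy of $H$ at $v$ gives an element whose $\Gamma_0$-component has $v$ in its support. There are infinitely many such $v$, and each support is finite.
\end{proof}

\noindent$3^\circ$ \textbf{Notation:} Let $I=G\sqcup\Lambda$ and $N=L^\infty(Y^I)$. For $F\subseteq I$, let $N_F$ be the subalgebra of functions of the coordinates in $F$. Define an action $\sigma$ of $\Lambda$ on $N$ as follows. On the coordinates indexed by $\Lambda$, it is the Bernoulli shift. On the coordinates indexed by $G$, the group $G$ acts by the Bernoulli shift, and $v\in V$ applies $\alpha(\rho_\Sigma(g^{-1}v))$ in the coordinate $g$. These two prescriptions are compatible with the relations of $V\rtimes G$.

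Extend $\sigma$ to $\Gamma$ by letting $\Gamma_0$ act trivially. Then $\Gamma$ acts on $I=\Lambda/V\sqcup\Lambda$, we have $\sigma_\gamma(N_F)=N_{\gamma F}$, and $G$ acts freely on $I$. Put
\[
D_\alpha=N\rtimes\Gamma,\qquad Q=L(\Gamma),\qquad Q_0=L(\Gamma_0),
\]
with canonical unitaries $u_\gamma$. We add the subscript $\alpha$ to these objects when two actions are compared.

By Lemma \ref{groups}$(iii)$, $Q_0'\cap D_\alpha=N$ and $Q_0'\cap Q=\C$. So $Q_0$ is a $\rm{II}_1$ factor and $Q=Q_0\rtimes\Lambda$ for an outer action. As $G$ acts ergodically on $N$ and $\Gamma$ is amenable, $D_\alpha$ is the hyperfinite $\rm{II}_1$ factor.

\subsection{Recovering the Action}

We recover first $Q$, then $Q_0$ up to unitary conjugacy, and finally $\alpha$.

\begin{lem}\label{mark}
Let $\mathcal{W}$ be the set of weak limits of sequences $a_nyb_nzc_n$, where $y,z\in D_\alpha$, the elements $a_n,b_n,c_n$ are unitaries of $L(G)$, and $a_n,c_n\to0$ weakly. Then $L(G)$ and $\mathcal{W}$ generate $Q$.
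\end{lem}

\begin{proof}
For $h$ as in Lemma \ref{groups}$(ii)$ and every $n$,
\[
u_h=u_{t_n}\,u_h\,u_{t_n^{-1}(1-t_n)}\,u_h\,u_{1-t_n}^* .
\]
So $u_h\in\mathcal{W}$, and the algebra generated by $L(G)$ and $\mathcal{W}$ contains $Q$.

For the converse, we show that $\tau(xa_nyb_nzc_n)\to0$ whenever $\E_Q(x)=0$. Approximate $x$, $y$ and $z$ in $\norm{\cdot}_2$, one after another. By linearity we may then assume that
\[
x=fu_\gamma,\qquad y=f'u_{\gamma'},\qquad z=f''u_{\gamma''},
\]
where $f\in N_F$, $f'\in N_{F'}$, $f''\in N_{F''}$ for finite sets $F,F',F''$, and $\tau(f)=0$. Since $G$ acts freely on $I$, the sets
\[
T=\{g\in G:F\cap\gamma gF'\ne\emptyset\},\qquad T'=\{g'\in G:\gamma''g'F\cap F''\ne\emptyset\}
\]
are finite. For $g\notin T$ and $g'\notin T'$, consider
\[
zu_{g'}xu_gy=f''\,\sigma_{\gamma''g'}(f)\,\sigma_{\gamma''g'\gamma g}(f')\,u_{\gamma''g'\gamma g\gamma'} .
\]
The function $\sigma_{\gamma''g'}(f)$ has mean zero and is independent of the product of the other two functions. Hence $\E_Q(zu_{g'}xu_gy)=0$.

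Let $a_n'$ be $a_n$ with its Fourier coefficients on $T$ removed, and let $c_n'$ be $c_n$ with its Fourier coefficients on $T'$ removed. Then $\norm{a_n-a_n'}\to0$ and $\norm{c_n-c_n'}\to0$. By linearity and separate $\norm{\cdot}_2$-continuity, $\E_Q(zc_n'xa_n'y)=0$. Since $b_n\in Q$, we get $\tau(xa_n'yb_nzc_n')=\tau(zc_n'xa_n'yb_n)=0$. This proves the claim, so $\mathcal{W}\subset Q$.
\end{proof}

The next lemma is a form of Lemma 8.4 of \cite{IPP}. We include a proof of the form we need.

\begin{lem}\label{conj}
Let $Q=Q_1\rtimes\Lambda_1=Q_2\rtimes\Lambda_2$, for outer actions of torsion free groups on $\rm{II}_1$ factors. Suppose that $L^2(Q)$ contains a nonzero $Q_1,Q_2$-subbimodule $\h_r$ of finite right dimension, and another one $\h_l$ of finite left dimension. Then $uQ_1u^*=Q_2$ for some unitary $u\in Q$.
\end{lem}

\begin{proof}
Write $v_\nu$ and $u_\mu$ for the canonical unitaries of $\Lambda_1$ and $\Lambda_2$. The subbimodules $v_\nu\h_ru_\mu$ have finite right dimension. They span $L^2(Q)$, because $Q$ is a factor. So one of them has a nonzero projection on $\h_l$, and the closure of its image has finite dimension on both sides. This closure contains an irreducible subbimodule $\h$.

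The elements $\mu\in\Lambda_2$ with $\h u_\mu\cong\h$ form a subgroup. For each of them, Frobenius reciprocity embeds $L^2(Q_2)u_\mu$ in $\overline{\h}\otimes_{Q_1}\h$, which has finite dimension. The bimodules $L^2(Q_2)u_\mu$ are irreducible and pairwise inequivalent. So the subgroup is finite, and hence trivial.

It follows that $\h u_\mu\perp\h$ for $\mu\ne1$. Thus, for $\xi,\xi'\in\h$, the Fourier coefficients of $\xi^*\xi'$ vanish off the identity, that is, $\xi^*\xi'\in L^1(Q_2)$. By symmetry, $\xi'\xi^*\in L^1(Q_1)$.

Take $0\ne\xi\in\h$ with polar decomposition $\xi=w\abs{\xi}$. Then $\abs{\xi}\in L^2(Q_2)$, so $w\in\h$. Therefore $w^*Q_1w\subset Q_2$ and $wQ_2w^*\subset Q_1$. Multiplying $w$ on the right by a projection of $Q_2$, we may assume that $p=ww^*\in Q_1$ and $q=w^*w\in Q_2$ have trace $1/n$. Choose partial isometries $w_1,\dots,w_n\in Q_1$ with initial projection $p$ and orthogonal ranges, and similarly $w_1',\dots,w_n'\in Q_2$ for $q$. Then $u=\sum_jw_j'w^*w_j^*$ has the required property.
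\end{proof}

\begin{lem}\label{base}
If the actions $\Lambda_\alpha\curvearrowright N_\alpha$ and $\Lambda_\beta\curvearrowright N_\beta$ are intertwined by a group isomorphism and a trace preserving isomorphism of the algebras, then $\alpha$ and $\beta$ are isomorphic.
\end{lem}

\begin{proof}
An element of $\Lambda\setminus V$ has only infinite orbits in $I$, so it acts ergodically on $N$. An element $0\ne v\in V$ acts trivially on the coordinates in $Z(v)=\{g\in G:v\in gV_0\}$. On the remaining coordinates it acts as a product of weakly mixing transformations, which is ergodic. So its fixed point algebra is $N_{Z(v)}$.

Hence a subgroup of $\Lambda$ has a nonconstant fixed function exactly when it is contained in some $gV_0$. By Eq. \eqref{distinct}, the conjugates $gV_0$ of $V_0$ are precisely the maximal subgroups with this property. Eq. \eqref{distinct} also shows that the normalizer of $V_0$ is $V$, and that the fixed point algebra of $V_0$ is the copy of $L^\infty(Y)$ in the coordinate $1\in G$. The action of $V/V_0=\Sigma$ on this copy is $\alpha$.

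Thus $\alpha$ is obtained by taking any maximal non ergodic subgroup of $\Lambda$, and letting its normalizer, modulo the subgroup, act on its fixed point algebra. This description is invariant under isomorphisms.
\end{proof}

\begin{proof}[Proof of Thm. \ref{remember}]
$(i)$ Choose an orthonormal basis of $L^2(Y)$ containing $1$, and let $f$ run through the product basis of $L^2(N)$. The group $G\times G$, acting on the left and on the right, permutes the orthonormal basis $\{fu_hu_g:h\in\Gamma_1,\ g\in G\}$ of $L^2(D_\alpha)$. Since $G$ is torsion free and acts freely on $I$, it stabilizes no $f\ne1$. By Lemma \ref{groups}$(i)$, it follows that $G\times G$ acts freely on the basis vectors other than the $u_g$. There are infinitely many orbits.

$(ii)$ An isomorphism between $\alpha$ and $\beta$ induces isomorphisms of the groups $\Gamma$ and of the algebras $N$. These intertwine the actions $\sigma$, and the first is the identity on $G$.

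$(iii)$ Let $\theta:D_\alpha\to D_\beta$ carry $L(G)$ onto $L(G)$. By Lemma \ref{mark}, $\theta(Q_\alpha)=Q_\beta$. Let $f_0\in N_\beta$ be a function of the coordinate $1\in\Lambda_\beta$, with mean zero and $\norm{f_0}_2=1$. Let $e$ be the Jones projection of $Q_{0,\beta}\subset Q_\beta$. For $\gamma,\gamma'\in\Gamma_\beta$,
\[
\langle u_\gamma f_0u_{\gamma'},f_0\rangle=\operatorname{Tr}(eu_\gamma eu_{\gamma'}),
\]
since both sides equal $1$ if $\gamma\in\Gamma_{0,\beta}$ and $\gamma\gamma'=1$, and vanish otherwise. So the closed span $\mathcal{L}$ of $Q_\beta f_0Q_\beta$ is isomorphic to $L^2(\langle Q_\beta,e\rangle,\operatorname{Tr})$ as a $Q_\beta,Q_\beta$-bimodule.

The set $\theta(N_\alpha)Q_\beta$ is total in $L^2(D_\beta)$. So some element of $\theta(N_\alpha)$ has a nonzero projection $\xi$ on $\mathcal{L}$, and $\xi$ commutes with $\theta(Q_{0,\alpha})$. As in Popa's intertwining technique \cite{P06}, a spectral projection of $\xi\xi^*$ is then a nonzero projection of finite trace in $\theta(Q_{0,\alpha})'\cap\langle Q_\beta,e\rangle$. Its range is a $\theta(Q_{0,\alpha}),Q_{0,\beta}$-subbimodule of $L^2(Q_\beta)$ of finite right dimension. Applying the same argument to $\theta^{-1}$ and taking adjoints gives one of finite left dimension.

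By Lemma \ref{conj}, after composing $\theta$ with conjugation by a unitary of $Q_\beta$, we may assume that $\theta(Q_\alpha)=Q_\beta$ and $\theta(Q_{0,\alpha})=Q_{0,\beta}$. (We no longer need $\theta$ to preserve $L(G)$.) Taking relative commutants gives $\theta(N_\alpha)=N_\beta$. The normalizer of $Q_0$ in $Q$, modulo the unitaries of $Q_0$, is $\Lambda$. So there is an isomorphism $\delta:\Lambda_\alpha\to\Lambda_\beta$ with $\theta(u_\mu)\in Q_{0,\beta}\,u_{\delta(\mu)}$. Since $Q_{0,\beta}$ commutes with $N_\beta$, we get $\theta\circ\sigma_\mu=\sigma_{\delta(\mu)}\circ\theta$ on $N_\alpha$. Now apply Lemma \ref{base}.
\end{proof}

\section{Conjugacy of Masas in the Free Group Factors}

In this section $\N$ is an arbitrary tracial von Neumann algebra, possibly $\C$, and $\M=L(\F_k)*\N$. We do not assume that $\N$ is Connes embeddable. Taking a free product with an amenable algebra is the method of \cite{DSS,Muk2}. Here we first enlarge the singular hull of the masa, in a way that its bimodule cannot detect.

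\begin{thm}\label{fibre}
Let $A$ be any masa in $L(\F_k)$. To each admissible action $\alpha$ one can associate a masa $A_\alpha\subset\M$ such that:\\
$(i)$ $A_\alpha\subset\M$ has the same measure-multiplicity invariant as $A\subset L(\F_k)$;\\
$(ii)$ $A_\alpha$ and $A_\beta$ are conjugate if and only if $\alpha$ and $\beta$ are isomorphic.
\end{thm}

\begin{proof}
Let $\h_s$ be the singular part of the $A,A$-bimodule $L^2(L(\F_k))$. By Thm. \ref{infinite}, this bimodule is $\h_s\oplus\CC_A$. The singular hull $P$ of $A$ is diffuse, and it is amenable by Lemma \ref{hull}. Fix a nonzero central projection $z\in P$ and an identification $Pz=M_d(\C)\otimes L(G)$ as in Eq. \eqref{types}. Put
\[
P_\alpha=(M_d(\C)\otimes D_\alpha)\oplus P(1-z),\qquad \M_\alpha=P_\alpha*L(\F_{k-1})*\N,
\]
where the trace of $P_\alpha$ extends that of $P$. The algebra $P_\alpha$ is diffuse and amenable, so $\M_\alpha\cong\M$ by $1^\circ$ of \S1.

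The inclusions $P\subset P_\alpha$ and $P_\alpha\subset\M_\alpha$ are coarse, by Thm. \ref{remember}$(i)$ and $2^\circ$ of \S1, and the second one contributes a copy of $\CC_A$. By Lemma \ref{hull}, $A$ is a masa in $\M_\alpha$ with singular hull $P$, and $L^2(\M_\alpha)\cong\h_s\oplus\CC_A$. Let $A_\alpha$ be the image of $A$ under an isomorphism $\M_\alpha\to\M$. This proves $(i)$.

If $\alpha$ and $\beta$ are isomorphic, then Thm. \ref{remember}$(ii)$ gives a trace preserving isomorphism $P_\alpha\to P_\beta$ which is the identity on $P$. It extends to the free products, so $A_\alpha$ and $A_\beta$ are conjugate.

Conversely, let $\theta:\M_\alpha\to\M_\beta$ be an isomorphism with $\theta(A)=A$. It preserves the singular hull, so $\theta(P)=P$. The algebra $\theta(P_\alpha)$ is amenable, and its intersection with $P_\beta$ contains $A$, hence is diffuse. By $3^\circ$ of \S1, $\theta(P_\alpha)\subset P_\beta$, and by symmetry $\theta(P_\alpha)=P_\beta$. Now $z$ is the smallest central projection of $P_\alpha$ with $P_\alpha(1-z)=P(1-z)$, so $\theta(z)=z$. Thus $\theta$ restricts to an isomorphism $M_d(\C)\otimes D_\alpha\to M_d(\C)\otimes D_\beta$ which preserves $M_d(\C)\otimes L(G)$.

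Any two unital embeddings of $M_d(\C)$ in the finite algebra $M_d(\C)\otimes L(G)$ are unitarily conjugate, because their minimal projections have central trace $1/d$. So we may assume that $\theta$ is the identity on $M_d(\C)$. Passing to relative commutants gives an isomorphism $D_\alpha\to D_\beta$ carrying $L(G)$ onto $L(G)$. By Thm. \ref{remember}$(iii)$, $\alpha$ and $\beta$ are isomorphic.
\end{proof}

We give the set of von Neumann subalgebras of $\M$ its Effros Borel structure. A \emph{Borel reduction} of one equivalence relation to another is a Borel map under which two points are equivalent exactly when their images are. A relation is \emph{classifiable by countable structures} if it has a Borel reduction to isomorphism of countable structures.

\begin{cor}\label{borel}
Let $A$ be a masa in $L(\F_k)$, and let $\mathfrak{X}$ be the set of masas in $\M$ that have the measure-multiplicity invariant of $A$. Each of the following has a Borel reduction to conjugacy on $\mathfrak{X}$:\\
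$(i)$ isomorphism of countable graphs;\\
$(ii)$ the relation ``$T$ is isomorphic to $T'$ or to $T'^{-1}$'' on weakly mixing transformations of $[0,1]$.\\
Consequently, conjugacy on $\mathfrak{X}$ has continuum many classes, is not the restriction of a Borel relation, and is not classifiable by countable structures.
\end{cor}

\begin{proof}
Isomorphism of countable graphs has a Borel reduction to isomorphism of countable torsion free abelian groups \cite{PS,LU}. For $(i)$, we therefore let $\Sigma$ run through the torsion free abelian group structures on $\mathbb{N}$, and take $\alpha$ to be the Bernoulli shift on $[0,1]^\Sigma$. For $(ii)$, we take $\Sigma=\Z$. By Thm. \ref{fibre}, it remains to choose $A_\alpha$ in a Borel way.

In both cases, the construction provides a sequence of generators of $\M_\alpha$, including fixed generators of $A$, whose $*$-moments are Borel functions of the parameter. By the Gram--Schmidt process, the inclusions $A\subset\M_\alpha$ can be represented on one Hilbert space in a Borel way, with $\M_\alpha$ in standard form. All the algebras $\M_\alpha$ then lie in the unitary orbit of a standard copy of $\M$. The unitary group is Polish, and its action on the Effros space is Borel. So the stabilizer of $\M$ is closed, and the orbit map has a Borel section (9.17, 12.17 and 15.2 of \cite{Ke}). This section gives a Borel choice of the isomorphisms $\M_\alpha\to\M$.

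Isomorphism of countable graphs has continuum many classes and is not Borel \cite{Hj}, which gives the first two consequences. For the last one, recall that the conjugation action on ergodic transformations is generically turbulent, with meager orbits \cite{FW}, and that the weakly mixing transformations are comeager. By Hjorth's theorem \cite{Hj}, every invariant Borel assignment of countable structures to them is constant, up to isomorphism, on a comeager set. Each class of the relation in $(ii)$ is a union of at most two orbits, and so is meager. Hence this relation is not classifiable by countable structures.
\end{proof}

Combining the results of the paper, we obtain the following strengthening of Thm. 5.4 of \cite{Muk2}. The factors considered there correspond to the case of a group algebra $\N$.

\begin{thm}\label{final}
Let $2\le k\le\infty$, let $\N$ be a tracial von Neumann algebra, and let $\M=L(\F_k)*\N$.\\
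$(i)$ For every $S\subseteq\mathbb{N}$, there is a family of mixing, hence singular, masas in $\M$ with Puk\'anszky invariant $S\cup\{\infty\}$, all having the same measure-multiplicity invariant, on which conjugacy has continuum many classes, is not Borel, and is not classifiable by countable structures.\\
$(ii)$ If $\N$ is Connes embeddable, in particular if $\M=L(\F_k)$, then the sets $S\cup\{\infty\}$ are the only Puk\'anszky invariants of masas in $\M$.
\end{thm}

\begin{proof}
For $(i)$, apply Cor. \ref{borel} to the masa of Prop. \ref{mix}. Both mixing and the Puk\'anszky invariant depend only on the bimodule. Statement $(ii)$ follows from Thm. \ref{infinite} and the discussion after it.
\end{proof}

\begin{rem}\label{open}
Three points are left open. First, we have not removed Connes embeddability from Thm. \ref{final}$(ii)$. Without it there are no microstates, and the method of \S2 does not apply. Second, Thm. \ref{range} describes the measure-multiplicity invariants of $L(\F_k)$ in terms of those of $\R$, but we have no intrinsic description of the singular parts that occur in $\R$. Third, Cor. \ref{borel} gives lower bounds on the complexity of conjugacy, and we have not determined its exact place in the order of Borel reducibility.
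\end{rem}

\end{document}
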